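\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\bbQ{\mathbf Q}
\newcommand\ff{\mathfrak f}
\newcommand\fk{\mathfrak k}
\newcommand\fg{\mathfrak g}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\G{\mathrm G_2}
\newcommand\sJ{\mathsf J}
\newcommand\sN{\mathbf n}
\newcommand\sR{\mathsf R}
\newcommand\hE{\widehat E}
\newcommand\hn{\widehat\nabla}
\newcommand\ad{\operatorname{ad}}

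\begin{document}

\title[$\G$-symmetric twistor distributions]{$\G$-symmetric twistor distributions\\ beyond the multiply-transitive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and Nurowski asked which 4D split-signature conformal structures have a twistor distribution with $\G$-symmetry. Nurowski, Sagerschnig and The found those whose symmetry algebra is multiply-transitive on the 5D twistor space. We give a necessary and sufficient curvature condition that needs no symmetry assumption. With it we classify all solutions having at least five conformal symmetries, transitive or not. This adds nineteen homogeneous models and a family of plane waves with one free function. For algebraically general self-dual Weyl tensor we describe all holomorphic solutions. They depend on four functions of two variables, and the main family consists of spaces of conics meeting four ruled threefolds in the 5D quadric.
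\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When two balls with radii in the ratio $1:3$ roll on each other without slipping or twisting, the constraint distribution has the split exceptional Lie algebra of type $\G$ as its symmetry algebra \cite{BM}. An and Nurowski \cite{AN14} placed this example in conformal geometry. Let $(M^4,[g])$ be an oriented split-signature conformal manifold, with self-dual (SD) and anti-self-dual (ASD) Weyl tensors $W^+$ and $W^-$. The space $N^5$ of SD totally null 2-planes carries a rank two \emph{twistor distribution} $\cD$, which is $(2,3,5)$ away from the roots of the quartic $W^+$. They asked for which $[g]$ this distribution is $\G$-symmetric.

The known examples include three surfaces of revolution rolling on a plane \cite{AN14}, some Pleba\'nski metrics governed by an ODE \cite{AN18,Ran}, and the dancing metric \cite{BLN}. Bor, Makhmali and Nurowski \cite{BMN} showed that the Cartan quartic of $\cD$ depends in general on the 4-jet of the Weyl tensor, and that it is a multiple of $W^-$ for para-K\"ahler--Einstein metrics with nonzero scalar curvature. The closest work to ours is that of Nurowski, Sagerschnig and The \cite[Theorem 1.1]{NST}. They assume that the conformal symmetry algebra $\ff$ has an open orbit in $N$ and that $\dim\ff\ge6$, and they prove that $[g]$ is then one of their models $\mathsf{M9}$, $\mathsf{M8}$, $\mathsf{M7_a}$, $\mathsf{M6S}$, $\mathsf{M6N}$.

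Throughout, $W^+$ is nowhere zero, all statements are local, and $[g]$ is identified with $[-g]$. Our first result removes the transitivity assumption and lowers the dimension.

\begin{theorem}\label{T:five}
Let $[g]$ have $\G$-symmetric twistor distribution and $\dim\ff\ge5$. Near a generic point, $[g]$ is equivalent to a model of \cite[Theorem 1.1]{NST} or to a model in Table \ref{F:main}. Conversely, each metric in Table \ref{F:main} has $\G$-symmetric twistor distribution for a suitable orientation. The nineteen models labelled $\mathsf{M5}$ are homogeneous, pairwise inequivalent, and have $\dim\ff=5$.
\end{theorem}

\begin{table}[h]
\small
\[
\renewcommand\arraystretch{1.35}
\begin{array}{|l|l|c|c|}\hline
\text{Label}&\text{Representative metric}&\text{Parameter}&\text{Petrov type}\\ \hline\hline
\mathsf{PW}_f&dx\,dy+du\,dv-\big(\tfrac12y^2+5fxy+(f''+8f^2)x^2\big)du^2&f(u)\text{ arbitrary}&\mathsf{N.N},\ \mathsf{N.O}\\ \hline
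\mathsf{M5D}_\nu&du^2+\epsilon(dv+\nu x\,dy)^2-u(dx^2+\epsilon\,dy^2)&\nu=\tfrac13,\tfrac23,2&\mathsf{D.D}\\
\mathsf{M5D}'&du^2+\epsilon u^{2/3}dv^2-dx^2-\epsilon\,dy^2&&\mathsf{D.D}\\ \hline
\mathsf{M5N}_r&dx\,dy+du\,dv+\epsilon x^{-2-r}y^r du^2&r=2,\tfrac12,-\tfrac12&\mathsf{N.N}\\
\mathsf{M5N}'&dx\,dy+du\,dv+\epsilon\sqrt{x+y}\,du^2&&\mathsf{N.N}\\ \hline
\mathsf{M5III}&du\,dx+dv\,\big(2y\,dy+(y-x)\,dx\big)&&\mathsf{III.O}\\ \hline
\mathsf{M5II}&dx\,dv-dy\,du+(u\,dy-v\,dx)^2+\epsilon(u\,dv-v\,du)^2&&\mathsf{II.N}\\ \hline
\end{array}
\]
\caption{The additional models. Here $\epsilon=\pm1$ and the coordinates are positive.}
\label{F:main}
\end{table}

The model $\mathsf{M5D}'$ with $\epsilon=1$ is the homogeneous rolling example of \cite{AN14}. The homogeneous members of $\mathsf{PW}_f$ occur in \cite{NST}.

Theorem \ref{T:five} rests on a criterion valid for every conformal structure. We evaluate $W^\pm$ on the two spinor factors of a null vector, with the normalization \eqref{E:Ricci}.

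\begin{theorem}\label{T:crit}
The twistor distribution is $\G$-symmetric if and only if $[g]$ has a Weyl connection $\hn$ with the following two properties:
\begin{enumerate}
\item the SD Weyl spinor satisfies the Killing spinor equation $\hn_{A'(A}\Psi_{BCDE)}=0$;
\item $\widehat\Phi=\frac12\mathrm{Ric}(\hn)$ satisfies $10\,(\hn^2\widehat\Phi)(v,v,v,v)+16\,\widehat\Phi(v,v)^2=25\,W^+W^-$ for all null $v$.
\end{enumerate}
This connection is unique.
\end{theorem}

All the examples above are algebraically special. We also treat Petrov type $\mathsf I$, where $W^+$ has four distinct roots. Here we work holomorphically, which covers real-analytic metrics by complexification. The flat $(2,3,5)$-distribution $\cD$ lives on the quadric $\bbQ=\G/P_1\subset\bbP^6$. Put $\cH=[\cD,\cD]$. An \emph{$\cH$-conic} is a smooth conic in $\bbQ$ that is tangent to $\cH$ and nowhere tangent to $\cD$. A threefold $\Sigma\subset\bbQ$ is \emph{characteristic} if $\dim(T\Sigma\cap\cH)=2$. Such threefolds are ruled by lines and correspond to Legendrian surfaces in the contact manifold $\G/P_2$, so each depends on one function of two variables.

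\begin{theorem}\label{T:general}
Let an $\cH$-conic meet germs of characteristic threefolds $\Sigma_1,\dots,\Sigma_4$ at four distinct points, in general position. The nearby $\cH$-conics that meet all four threefolds form a conformal 4-manifold of type $\mathsf I$ with $\G$-symmetric twistor distribution. This structure determines the threefolds up to $\G$.

Conversely, near a generic point, every holomorphic type $\mathsf I$ structure with $\G$-symmetric twistor distribution is of this form, or comes from a rational curve for which at least two of the threefolds are replaced by the rigid singularities of Section \ref{S:ends}. In particular, the general solution of type $\mathsf I$ depends on exactly four functions of two variables.
\end{theorem}

Our method is to identify the abnormal extremals of $\cD$ with null geodesics. Zelenko's theorem \cite{Zel} then turns $\G$-symmetry into a property of the Jacobi equation. The description of solutions remains incomplete in two respects. Algebraically special solutions with $\dim\ff\le4$ are characterized by Theorem \ref{T:crit} but are not listed. Nor do we list the curves with rigid singularities in Theorem \ref{T:general}.

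\section{Geometric structures}

\subsection{$(2,3,5)$-distributions}\label{S:235}
Let $\cD$ be a $(2,3,5)$-distribution on $N$ and let $\cH=[\cD,\cD]$. It is $\G$-symmetric, or \emph{flat}, exactly when its Cartan quartic vanishes \cite{Car}. In that case it develops into $\bbQ$, uniquely up to $\G$. On $\bbQ$ we have $\det\cD\cong\cH/\cD\cong\cO(1)$.

The \emph{abnormal extremals} are the characteristic curves of the canonical 1-form on $\bbP\cH^\perp\subset\bbP T^*N$. Their local leaf space is a contact 5-manifold. Along an extremal $\gamma$, the tangent lines to the fibres of $\bbP\cH^\perp\to N$ trace a curve $Z_\gamma$ in the projectivized contact hyperplane $\bbP^3$. For $\bbQ$, the extremals project to lines, the leaf space is $\G/P_2$, and $Z_\gamma$ is a twisted cubic; see \cite{HT}.

Zelenko \cite{Zel} proved that the Cartan quartic is $-35$ times the fundamental form of the curve of tangent lines of $Z_\gamma$. The fundamental form is a projectively invariant quartic differential, so it vanishes on a twisted cubic. Hence
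\begin{equation}\label{E:Zel}
\cD\text{ is flat}\iff\text{every $Z_\gamma$ is an arc of a twisted cubic.}
\end{equation}

\subsection{Spinors and the twistor bundle}
Write $TM=S\otimes S'$ with $\Lambda^2S=\Lambda^2S'$, so that $N=\bbP S$. Let $(w,z)$ and $(x,y)$ be fibre coordinates on $S$ and $S'$. The products $wx,wy,zx,zy$ form a null coframe, with dual frame $e_{11},e_{12},e_{21},e_{22}$. Symmetric spinors are polynomials in $w,z,x,y$. In particular we have the quartics $W=W^+(w,z)$ and $W^-(x,y)$, and the polynomial $\Phi=\frac12\mathrm{Ric}$ of bidegree $(2,2)$.

For a metric in $[g]$, let $\nabla_{ij}$ be the horizontal lift of $e_{ij}$, and put
\[
E_1=w\nabla_{11}+z\nabla_{21},\qquad E_2=w\nabla_{12}+z\nabla_{22},\qquad E=xE_1+yE_2 .
\]
The fields $E_1,E_2$ span $\cD$, and together with the fibre direction they span the tautological rank three distribution $\cH$. The field $E$ is the null geodesic spray. With $\{f,h\}=f_xh_y-f_yh_x$, the Ricci identity \cite{PR} reads
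\begin{equation}\label{E:Ricci}
[E_1,E_2]f=\tfrac12\{\Phi,f\}+\tfrac14(W_wf_z-W_zf_w).
\end{equation}
The same identity holds with $S$ and $S'$ exchanged. Along a null geodesic with velocity $e_{11}$ and parallel frames, it follows that a Jacobi field $a\,e_{12}+b\,e_{21}$ (modulo $e_{11}$) satisfies
\begin{equation}\label{E:Jacobi}
\ddot a+\Phi a+W^-b=0,\qquad \ddot b+\Phi b+Wa=0 .
\end{equation}

\section{Curvature picture}

\subsection{Flatness along null geodesics}
Where $W\ne0$, define
\begin{equation}\label{E:Q}
\theta=\frac{EW}{W},\qquad q=\frac15\Big(\Phi-\frac14E\theta+\frac1{16}\theta^2\Big),\qquad \cQ=\hE^2q+8q^2-\frac12WW^- ,
\end{equation}
where $\hE=E-\frac k2\theta$ on functions of bidegree $(k,k)$.

\begin{prop}\label{P:Q}
The twistor distribution is flat if and only if $\cQ=0$.
\end{prop}

\begin{proof}
A null plane is its own orthogonal complement. So $\cH^\perp$ is the bundle of null covectors of $M$ with its canonical 1-form, and the abnormal extremals are the null geodesics. As in ambitwistor theory \cite{LeB}, the contact hyperplane at $\gamma$ is the solution space of \eqref{E:Jacobi}. The point $Z_\gamma(t)$ is given by $a(t)=b(t)=\dot b(t)=0$. Since $W\ne0$, a solution is determined by $b$, and $Z_\gamma(t)$ consists of those $b$ with a triple zero at $t$.

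Use the parameter $\int|W|^{1/2}dt$ and multiply $a,b$ by $|W|^{1/4}$. This preserves the form of \eqref{E:Jacobi}, makes $W$ constant, replaces $\Phi$ by $5q$, and turns $\hE$ into the ordinary derivative $\partial$. Eliminating $a$ gives $(\partial^2+5q)^2b=WW^-b$, that is,
\begin{equation}\label{E:4th}
b''''+10(qb')'+(3q''+9q^2)b+2\cQ\,b=0 .
\end{equation}
The curve $Z_\gamma$ is a twisted cubic exactly when the solutions of \eqref{E:4th} are the cubics in the solutions of some equation $h''+\rho h=0$. These cubics satisfy $b''''+10(\rho b')'+(3\rho''+9\rho^2)b=0$. So the condition is $\rho=q$ and $\cQ=0$, and \eqref{E:Zel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}]
Suppose that $\cQ=0$. On a dense open set the roots of $W$ have locally constant multiplicities. Let $\kappa(w,z)$ be a linear factor of $W$, possibly complex, of multiplicity $m$. Then $\theta-mE\kappa/\kappa$ has no pole along $\kappa=0$, and the leading pole of $\cQ$ is
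\begin{equation}\label{E:pole}
\tfrac1{200}\,m(m+4)(2m+3)(2m+5)\,(E\kappa/\kappa)^4 .
\end{equation}
As $m>0$, the factor $\kappa$ divides $E\kappa$. Hence $W$ divides $EW$, and by continuity this holds everywhere. So $\theta$ is a 1-form on $M$.

Changing the Levi-Civita connection by a 1-form $\Upsilon$ replaces $E$ by $E-(j+k)\Upsilon$ in bidegree $(j,k)$, and $\Phi$ by $\Phi-E\Upsilon+\Upsilon^2$. Thus (1) holds exactly for $\Upsilon=\theta/4$. For this connection the spray is $\hE$ and $\widehat\Phi=5q$, so (2) says that $50\,\cQ=0$. This proves both implications.
\end{proof}

By \eqref{E:Ricci} we have $0=[E_1,E_2]W=(E_1\theta_y-E_2\theta_x)W$, so $d\theta$ is ASD. The extra curvature terms of a Weyl connection enter \eqref{E:Ricci} and the trace-free curvature of $S$ only through the SD part of $d\Upsilon$. Therefore \eqref{E:Ricci} and the Bianchi identity for $W$ hold unchanged for $\hn$, with $\Phi=5q$.

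\subsection{Simple roots}\label{S:roots}
In this subsection $\cD$ is flat, all derivatives are taken with $\hn$, and hats are omitted. Thus $EW=0$. Let $Z\subset S$ be the locus of a simple root of $W$. The fields $E_1,E_2$ are tangent to $Z$, and along $Z$
\[
\tfrac14(W_w\partial_z-W_z\partial_w)=\psi\,(w\partial_w+z\partial_z)
\]
for a nowhere zero function $\psi$ of degree $2$. Put $B=E_1\partial_y-E_2\partial_x$. For $f$ of bidegree $(j,k)$ on $Z$, Euler's identity and \eqref{E:Ricci} give
\begin{gather}
(k+1)E_1f=\partial_xEf+yBf,\qquad (k+1)E_2f=\partial_yEf-xBf,\label{E:split}\\
[B,E]f=(k+1)\big(\tfrac52\{q,f\}+j\psi f\big).\label{E:comm}
\end{gather}
Write $\chi=E\psi$, $p=Eq$ and $\{f,h\}_2=f_{xx}h_{yy}-2f_{xy}h_{xy}+f_{yy}h_{xx}$.

\begin{lemma}\label{L:surface}
On $Z$ we have
\begin{gather}
Bq=-2\chi,\quad E\chi=-5\psi q,\quad B\chi=2\psi^2,\quad Bp=16\psi q,\quad Ep=-8q^2,\label{E:closed}\\
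\{q,p\}+6\psi p-8\chi q=0,\label{E:R1}\\
\{p,p\}_2+6\{q,q^2\}_2+16\{\chi,p\}+192\psi^2q+64\chi^2=0.\label{E:R2}
\end{gather}
\end{lemma}

\begin{proof}
Work at $(w,z)=(x,y)=(1,0)$ and write $W=\Psi_0w^4+4\Psi_1w^3z+\cdots$. Then $\psi=-\Psi_1$, and $EW=0$ gives $\nabla_{21}\Psi_0=-4\nabla_{11}\Psi_1=4\chi$. The Bianchi identity $\frac12B\Phi=\nabla_{11}\Psi_1-\nabla_{21}\Psi_0$ becomes $Bq=-2\chi$.

Since $W$ is a first integral of $E$, its variation $4(\chi b-\psi\dot b)$ along a Jacobi field is constant. On $Z$ we have $\ddot b=-5qb$, so $E\chi=-5\psi q$. The formulas for $B\chi$ and $Bp$ follow from \eqref{E:comm}, and the one for $Ep$ is $\cQ=0$.

By \eqref{E:split} and \eqref{E:comm},
\[
BEp=16\chi q+28\psi p+10\{q,p\},\qquad B(q^2)=-\tfrac{20}3\chi q-\tfrac23\{q,p\}.
\]
Hence $B(Ep+8q^2)$ is $\frac{14}3$ times the left side of \eqref{E:R1}. We obtain \eqref{E:R2} by applying $B$ again, using
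\begin{gather*}
B\{q,p\}=\tfrac13\{p,p\}_2+2\{q,q^2\}_2-\tfrac{10}3\{\chi,p\},\\
B(\psi p)=16\psi^2q+\{\chi,p\},\qquad B(\chi q)=4\psi^2q-\tfrac83\chi^2-\tfrac13\{\chi,p\}.\qedhere
\end{gather*}
\end{proof}

\begin{prop}\label{P:AB}
At a generic point of $Z$, normalized so that $\psi=1$, one of the following holds:
\begin{enumerate}
\item[(A)] $\chi\ne0$, $q=-\frac13\chi^2$ and $p=-\frac49\chi^3$;
\item[(B)] in a suitable frame, $\chi=\alpha x+\beta y$ with $\beta\neq0$, $q=2xy$ and $p=cx^3+4\alpha x^2y+2\beta xy^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{E:closed}, $q$ cannot vanish on an open set. Write $\chi=\alpha x+\beta y$. If $q=ax^2$, then \eqref{E:R1} shows that $x^2$ divides $p$. The $y^2$-coefficient of \eqref{E:R2} gives $\beta=0$. Then \eqref{E:R1} and \eqref{E:R2} give (A).

Otherwise let $q=2rxy$ with $r\ne0$, and let $p=\sum c_ix^{3-i}y^i$. Equation \eqref{E:R1} reads
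\[
(1-r)c_0=0,\quad(3-r)c_1=8r\alpha,\quad(3+r)c_2=8r\beta,\quad(1+r)c_3=0.
\]
The coefficients of $x^2$ and $xy$ in \eqref{E:R2} give
\[
3c_0(c_2-2\beta)=(c_1-4\alpha)(c_1+2\alpha),\qquad 9c_0c_3-(c_1-4\alpha)(c_2+4\beta)=48r(r^2-1).
\]
If $r^2\ne1$, then $c_0=c_3=0$ and $c_1\ne4\alpha$. So $c_1=-2\alpha\ne0$, which forces $r=-1$, a contradiction. After exchanging the frame vectors we may take $r=1$, and this gives the stated $p$. Now \eqref{E:split} yields
\begin{equation}\label{E:derB}
E_1q=cx^2+2\alpha xy,\qquad E_2q=2x\chi,\qquad E_1\chi=-4y,\qquad E_2\chi=-6x .
\end{equation}
We have $\{q,\chi\}+2\psi\chi=4\beta y$. The $E_1$-derivative of the left side has $y$-coefficient $4\alpha\beta-16$. So $\beta$ cannot vanish on an open set.
\end{proof}

\section{Classification of structures with five or more symmetries}

\subsection{Isotropy constraints}
Let $\cD$ be flat and $\dim\ff\ge5$. The algebra $\ff$ preserves $\hn$. At a generic point, its isotropy algebra $\fk\subset\mathfrak{co}(2,2)$ is therefore the annihilator of the curvature of $\hn$ and all its derivatives \cite{Pec}. In particular, $\fk$ is algebraic. Its elements act on $S$ and $S'$ with equal traces. For a diagonal element we list its weights on $(w,z,x,y)$.

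\begin{lemma}\label{L:t}
If $\fk$ contains the element $t$ with weights $(2,0,2,0)$, then it contains $z\partial_w$ and $y\partial_x$.
\end{lemma}

\begin{proof}
The weights of $t$ on $T^*$ are $4,2,2,0$, so its weights on $\otimes^iT^*\otimes\Lambda^2T^*\otimes\mathfrak{co}$ are nonnegative. The derivatives of the curvature have weight $0$, and the two operators lower weights by $2$.
\end{proof}

\begin{prop}
If $\ff$ is not transitive on $M$, then $[g]$ is a plane wave $\mathsf{PW}_f$.
\end{prop}

\begin{proof}
We have $\dim\fk\ge2$, and there is an invariant closed 1-form $n=dU\ne0$. If $n$ were not null, $\fk$ would embed in $\fsl(S)$. The stabilizer of a nonzero quartic there has dimension at most one. So $n=zy$.

Suppose that $W$ is not a multiple of $z^4$. Then the image of $\fk$ in $\mathfrak{gl}(S)$ has dimension at most one, so $y\partial_x\in\fk$. The invariant symmetric tensor $\hn n$ annihilates the null vector dual to $n$, hence has the form $y^2h(w,z)$. So the line spanned by $y$ is parallel, and by invariance all three primed indices of $\hn^2n$ lie along $y$. Thus the left side of \eqref{E:Ricci} vanishes for $f=n$. Since $y^2$ divides $q$, this gives $W_w=0$, a contradiction.

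So $W=\pm z^4$ and $\fk\subset\langle t,z\partial_w,y\partial_x\rangle$. By Lemma \ref{L:t}, $\fk$ contains both nilpotent elements. Then $\hn n=\lambda(U)n^2$, and after reparametrizing $U$ we have $\hn n=0$. Since $\hE z=0$, both $z$ and $y$ are parallel. The only invariant curvature components that annihilate $z$ and $y$ are $z^4$, $n^2$ and $y^4$, and their coefficients are functions of $U$. So $\hn$ is the Levi-Civita connection of a plane wave.

For any metric of the form
\begin{equation}\label{E:pp}
dX\,dY+dU\,dV+H(U,X,Y)\,dU^2,
\end{equation}
geodesics with $\dot U=1$ satisfy $\ddot X=H_Y$ and $\ddot Y=H_X$. Comparison with \eqref{E:Jacobi} gives
\begin{equation}\label{E:ppcurv}
\Phi=-H_{XY},\qquad W=-H_{YY},\qquad W^-=-H_{XX}.
\end{equation}
In our case $H$ is quadratic in $X,Y$, and we may take $W=1$. With $q=f(U)$, the equation $\cQ=0$ says that $W^-=2(f''+8f^2)$. This is $\mathsf{PW}_f$, and every $f$ gives a solution.
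\end{proof}

Now let $\ff$ be transitive on $M$. If $\fk$ acts nontrivially on $\bbP S$ and $\dim\fk\ge2$, then \cite[Theorem 1.1]{NST} applies. If $\fk$ acts trivially on $\bbP S$, then $\fk\subset\fsl(S')$. In that case $\fk\otimes\bbC$ has no nonzero semisimple element. Indeed, such an element would have weights $\pm1$ on $TM$. The space would then be symmetric with holonomy in $\fsl(S')$, and $W$ would vanish.

It remains to treat $\fk=\langle k\rangle$, where $k$ is nilpotent, or is semisimple and acts nontrivially on $\bbP S$. We discard every case with \emph{extra isotropy}. This happens, for instance, if a one-parameter group of automorphisms of $(\ff,\fk)$, not generated by $k$, acts conformally on $\ff/\fk$.

\subsection{A common calculation}
Four of the families below have independent functions $T,\Pi$ of degrees $1,2$ on the null cone that satisfy
\[
\hE T=aT^2+b\Pi,\qquad \hE\Pi=cT\Pi,\qquad q=q_1T^2+q_2\Pi,\qquad WW^-=e\Pi^2
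\]
with constant coefficients. Put $h=2bq_1+cq_2$. Then $\hE q=2aq_1T^3+hT\Pi$, and
\begin{equation}\label{E:test}
\cQ=2q_1(3a^2+4q_1)T^4+\big(6abq_1+(a+c)h+16q_1q_2\big)T^2\Pi+\big(bh+8q_2^2-\tfrac e2\big)\Pi^2 .
\end{equation}
Table \ref{F:data} lists the constants. Its last row is found by substituting the roots of the $T^4$-coefficient into the other two coefficients.

\begin{table}[h]
\small
\[
\renewcommand\arraystretch{1.45}
\begin{array}{|c|c|c|c|c|}\hline
&\mathsf D_\nu&\mathsf D'_\mu&\mathsf N_r&\mathsf N'_r\\ \hline\hline
a,\ b,\ c&\frac{1-\nu}2,\ -2,\ -\nu&\mu-1,\ 4-4\mu,\ 0&\frac r2,\ 2r+2,\ -1&-\frac r2,\ 2,\ 0\\
80q_1&(1+\nu)(1-3\nu)&8\mu-12&r^2-4&r^2-4\\
10q_2&(1+\nu)(4\nu-3)&4-4\mu^2&(r+2)(3r-1)&4-3r\\
e&(1-\nu^2)(1-4\nu^2)&4\mu^2(\mu-1)^2&r(r-1)(r+2)(r+3)&(r-1)^2\\ \hline
\text{no $T^4$-term}&-1,\frac13,\frac23,2&\frac32,\frac65,\frac23&\pm2,\pm\frac12&\pm2,\pm\frac12\\
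\cQ=0&-1,\frac13,\frac23,2&\frac23&\pm2,\pm\frac12&\frac12\\ \hline
\end{array}
\]
\caption{Data for \eqref{E:test}}\label{F:data}
\end{table}

If $q=0$, then $W^-=0$, and the Bianchi identity gives $\hn W=0$. The space is then symmetric and $\fsl(S')\subset\fk$. So we may assume $q\ne0$. This discards $\nu=-1$ and $r=-2$.

\subsection{Semisimple cases}
Here $W$ has type $\mathsf N$, $\mathsf{III}$ or $\mathsf D$.

\subsubsection{Type $\mathsf N$}
Let $W=z^4$. The weights of $k$ are $(2,0,1+b,1-b)$. Since $q\neq0$ has weight zero, we may assume that $b\in\{1,2,3\}$. Lemma \ref{L:t} excludes $b=1$. If $b=2$, then $q\in\langle wzy^2\rangle$ and all covectors have odd weight. So $\hE q=0$, and $8q^2=\frac12z^4W^-$ is impossible.

If $b=3$, the weights on $\ff$ are, up to a common sign, $0,0,6,4,-2$. The only possible bracket between vectors of nonzero weight is $[\ff_6,\ff_{-2}]\subset\ff_4$. Scaling $\ff_{-2}$ and $\ff_4$ by the same factor gives extra isotropy.

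\subsubsection{Type $\mathsf{III}$}
Let $W=wz^3$. The weights of $k$ are $(3,-1,1+b,1-b)$. On the null plane $w=0$ the weights are $\pm b$, and $\chi/\psi$ is a nonzero invariant covector there by Proposition \ref{P:AB}. So $b=0$. Now $zx,zy$ have weight $0$ and $wx,wy$ have weight $4$. Hence $W^-$, $d\theta$ and the scalar curvature of $\hn$ vanish, and an invariant covariant tensor is determined by its restriction to $w=0$.

The Bianchi identity expresses $\hn W$ through $\hn q$. By \eqref{E:split} and \eqref{E:closed}, all derivatives of the curvature are thus determined equivariantly by $W$ and by $(\chi,q,p)$ at the simple root. In case (A) these data are fixed by a nilpotent element of $\fsl(S')$, which is extra isotropy. In case (B), consider the scalar invariant $I=\psi^{-4}\{\{q,\chi\},\chi\}=-4\alpha\beta$. By \eqref{E:derB},
\[
E_2I=(24-4I)\beta,\qquad E_1I=2c\beta^2+(16-3I)\alpha .
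\]
As $I$ is constant, the normalization $\beta=1$ gives $\alpha=c=-\frac32$. So there is at most one such structure.

It is realized by $dU\,dX+dV(2Y\,dY+(Y-X)dX)$. This metric has type $\mathsf{III.O}$ and the symmetries
\[
\partial_U,\quad\partial_V,\quad\partial_X+V\partial_U,\quad U\partial_U+V\partial_V,\quad X\partial_X+Y\partial_Y+U\partial_U .
\]
Along a null geodesic with $\dot X=1$ and $\dot Y=m$ we have
\[
2Y\dot m=(1+m)(1-2m),\qquad\theta=-\frac{3m}Y,\qquad\Phi=-\frac{1+4m}{16Y^2}.
\]
Hence $\cQ=0$, because
\[
q=\frac{(1+m)(1-3m)}{16Y^2},\qquad \hE q=\frac{(1+m)(3m^2-1)}{16Y^3},\qquad\hE^2q=-8q^2 .
\]

\subsubsection{Type $\mathsf D$}
Over $\bbC$ the weights of $k$ are $(1,-1,b,-b)$, so $\ff$ preserves a metric. In an invariant frame, its Levi-Civita connection modulo $\fk$ is an equivariant map $\ff/\fk\to\mathfrak{so}(4)/\fk$. The weights on the source are $\pm1\pm b$, and those on the target are $0,\pm2,\pm2b$. If $\pm b\notin\{\frac13,1,3\}$, this map vanishes. The curvature is then a multiple of $k\otimes k$, and it vanishes by the first Bianchi identity.

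For $b=\frac13$, equivariance and $d^2=0$ give
\begin{gather*}
\nabla w=3\omega\otimes w,\quad \nabla z=-3\omega\otimes z,\quad d\omega=\tfrac12\alpha\beta\,wx\wedge zy,\\
\nabla x=\omega\otimes x+\alpha\,wy\otimes y,\qquad\nabla y=-\omega\otimes y+\beta\,zx\otimes x .
\end{gather*}
Thus $W=-3\alpha\beta w^2z^2$, $W^-=3\alpha\beta x^2y^2$, $\Phi=-3\alpha\beta\,wzxy$ and $\theta=0$. We get $\cQ=\frac{189}{50}(\alpha\beta\,wzxy)^2\ne0$. The case $b=3$ is the same metric with the other orientation. It violates Theorem \ref{T:crit}(1), since $xy$ does not divide $E(xy)=\alpha wy^3+\beta zx^3$.

For $b=1$, put $P_1=wy$, $P_2=zx$, $\zeta_1=wx$, $\zeta_2=zy$ and $\Omega=\zeta_1\wedge\zeta_2$. Then
\begin{align*}
\nabla w&=\omega\otimes w+\alpha_1\zeta_1\otimes z,&\nabla z&=-\omega\otimes z+\alpha_2\zeta_2\otimes w,\\
\nabla x&=\omega'\otimes x+\beta_1\zeta_1\otimes y,&\nabla y&=-\omega'\otimes y+\beta_2\zeta_2\otimes x,
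\end{align*}
where $\rho=\omega-\omega'$ is a constant combination of $P_1,P_2$. Put $\lambda=(\alpha_2+\beta_1)P_1+(\alpha_1+\beta_2)P_2$. For a suitable 1-form $\kappa$, the structure equations are
\[
dP_1=\rho\wedge P_1+(\alpha_1-\beta_2)\Omega,\quad dP_2=-\rho\wedge P_2+(\beta_1-\alpha_2)\Omega,\quad d\zeta_{1,2}=(\pm\kappa-\tfrac12\lambda)\wedge\zeta_{1,2}.
\]
They imply $d\lambda=0$, and also $d\kappa=0$ if $\lambda\ne0$.

Suppose that $\lambda=0$. If $\alpha_1=\alpha_2=0$, we have a product of surfaces of constant curvature, which has extra isotropy. Otherwise, say $\alpha_2\ne0$. Then $d^2P_i=0$ forces $\rho=0$. On $z=0$ we find $\theta=2\alpha_2P_1$, $E\theta=0$ and $\Phi=-\frac14\theta^2$, so $\cQ\ne0$.

If $\lambda\ne0$ is null, say $\lambda\in\langle P_2\rangle$, then $(P_1,\zeta_i)\mapsto(s^2P_1,s\zeta_i)$ gives extra isotropy.

In the remaining case we arrange that $\lambda$ is a nonzero multiple of $T=P_1+P_2$. Then $d^2=0$ gives
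\[
\alpha_i=\alpha,\qquad\beta_i=\beta,\qquad\rho=\mu(P_1-P_2),\qquad(\alpha-\beta)(\mu-\alpha-\beta)=0,
\]
and we have $\omega=\frac12\kappa+\frac14(2\mu-\alpha+\beta)(P_1-P_2)$. With $\Pi=P_1P_2$ we compute
\begin{gather*}
ET=\mu T^2+(2\alpha+2\beta-4\mu)\Pi,\qquad E\Pi=(\alpha+\beta)T\Pi,\qquad\theta=2\alpha T,\\
\Phi=\alpha(\mu-\alpha)(P_1^2+P_2^2)+\big(2\alpha^2-(2\mu-\alpha+\beta)(\mu+\alpha-\beta)\big)\Pi,\\
W=(\mu-\alpha+\beta)(2\mu-3\alpha+\beta)w^2z^2,\qquad W^-=(\mu+\alpha-\beta)(2\mu+\alpha-3\beta)x^2y^2 .
\end{gather*}
After rescaling, either $\mu=\alpha+\beta=1$ and $\nu=\alpha-\beta$ is free, or $\alpha=\beta=1$ and $\mu$ is free. These are the columns $\mathsf D_\nu$ and $\mathsf D'_\mu$ of Table \ref{F:data}.

Integrating the structure equations with $T=du/u$ and $\kappa=0$ gives $\mathsf{M5D}_\nu$ and $\mathsf{M5D}'$. If the real isotropy has real eigenvalues, the coframe is real and $\epsilon=-1$. Otherwise $P_2=\bar P_1$, $\zeta_2=\bar\zeta_1$ and $\epsilon=1$.

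\subsection{Nilpotent cases}
Again $\ff$ preserves a metric. In this subsection we allow either orientation.

\subsubsection{$k$ acts on one spinor factor}
Let $k=z\partial_w$, so that $\ad_k^2\ff\subset\fk$.

Suppose first that $\ad_k^2=0$. The image of this derivation is abelian, and its kernel $\fk+[k,\ff]$ is therefore an ideal. So $zx$ and $zy$ are pulled back from a surface. Together with equivariance, this shows that the line of $z$ is parallel and that the connection forms of $z,x,y$ are constant combinations of $zx,zy$. The curvature of $S'$ is then a multiple of $zx\wedge zy$, so the Weyl spinor of $S'$ vanishes. The relevant orientation is thus that of $S$, with $W=\pm z^4$ and $\hn z=0$.

The proof of \eqref{E:R1} and \eqref{E:R2} now applies on all of $S$, with $\psi=\chi=0$. If $q$ were nondegenerate in $x,y$, then \eqref{E:R1} would give $p=0$, contradicting \eqref{E:R2}. So $q\in\langle(zy)^2\rangle$ and $\hn q\in\langle(zy)^3\rangle$. Then $y\partial_x$ fixes all derivatives of the curvature, which is extra isotropy.

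Suppose next that $\ad_k^2\neq0$. Then $[h,k]=2k$ for some $h\in[k,\ff]$, so $\ff$ is not solvable. Since $\ad_k$ has Jordan blocks of sizes $3$ and $2$, we get $\ff\cong\fsl(2,\bbR)\ltimes\bbR^2$ with $k\in\fsl(2,\bbR)$. This is one of the non-reductive spaces of Fels and Renner \cite{FR}. Its points are pairs $\mathbf p,\mathbf v\in\bbR^2$ with $\mathbf v\ne0$. Let $\langle\,,\rangle$ be the area form, and put $\sigma_1=\langle\mathbf v,d\mathbf p\rangle$ and $\sigma_2=\langle\mathbf v,d\mathbf v\rangle$. Up to scale, the invariant metrics are
\[
\langle d\mathbf p,d\mathbf v\rangle+a\sigma_1^2+2b\sigma_1\sigma_2+c\sigma_2^2 .
\]
The maps $(\mathbf p,\mathbf v)\mapsto(s_1\mathbf p+s_2\mathbf v,s_3\mathbf v)$ act on $(a,b,c)$. They give extra isotropy unless $a(ac-b^2)\ne0$. In that case they reduce $(a,b,c)$ to $(1,0,\epsilon)$, which is $\mathsf{M5II}$.

With $\sigma_1=zx$ and $\sigma_2=zy$, the connection of this metric satisfies
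\[
\nabla x=-\tfrac32\sigma_1\otimes x-3\epsilon\sigma_2\otimes y,\qquad\nabla y=\tfrac32\sigma_1\otimes y,\qquad Ez=\tfrac12\sigma_1z .
\]
We have $\Phi=15\epsilon\sigma_2^2$, and the Weyl spinors are $12\epsilon z^4$ and $6y^2(x^2+\epsilon y^2)$. For the first spinor, $\theta=2\sigma_1$, and on $y=0$ we get $\cQ=\frac{189}{50}\sigma_1^4\neq0$. For the second spinor, $\theta=0$ and $q=3\epsilon\sigma_2^2$, so
\[
E^2q+8q^2=36\epsilon\sigma_2^2(\sigma_1^2+\epsilon\sigma_2^2)=\tfrac12W^+W^- .
\]
Thus the orientation with $W^+$ of type $\mathsf{II}$ gives a flat twistor distribution.

\subsubsection{$k$ acts on both spinor factors}
Choose Maurer--Cartan forms $n,m,s,l,\kappa$ of $\ff$, with $\kappa$ dual to $k$, such that $g=2nl+m^2-s^2$. We arrange that, modulo $\kappa$, the element $k$ acts by $l\mapsto s\mapsto n\mapsto0$ and $m\mapsto0$. After absorbing terms into $\kappa$, the $\kappa$-terms of $d^2=0$ give
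\begin{gather*}
dn=n\wedge(a_1m+a_2s),\qquad dm=n\wedge(b_1m+b_2s),\qquad ds=\kappa\wedge n+\alpha\,m\wedge s,\\
dl=\kappa\wedge s+\mu\wedge l+c\,n\wedge m,\qquad d\kappa=(\mu-\alpha m+a_2s)\wedge\kappa+\Omega .
\end{gather*}
Here $\mu=(2\alpha+a_1)m+en$, and $\Omega$ does not involve $\kappa$. The other terms give
\begin{gather*}
\Omega=-\alpha b_1\,m\wedge s+n\wedge(\tfrac12\alpha b_2l+ca_2m+c's),\qquad a_2\alpha=0,\qquad(a_1-\alpha)b_2=a_2b_1,\\
(2\alpha+a_1)b_1+ea_1=0,\qquad(3\alpha+2a_1)b_2+2ea_2=0 .
\end{gather*}

If $a_1=a_2=0$, then $n=dU$ and $[g]$ is a plane wave, which has extra isotropy. Indeed, for $\alpha=0$ the vectors dual to $m,s,l$ give commuting Killing fields along the null hypersurfaces $U=\mathrm{const}$, and the last one spans their null direction. For $\alpha\ne0$ the equations are solved by
\[
m=dt_1,\quad s=e^{\alpha t_1}A(U)\,dt_2,\quad l=\exp(2\alpha t_1+eU)\,dV+\tfrac c{2\alpha}dU,\quad\kappa=-\tfrac{A'}As,
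\]
where $A''=eA'-c'A$. Then $e^{-2\alpha t_1}g$ is a plane wave.

If $(a_1,a_2)\ne0$, then $(b_1,b_2)$ is a multiple of $(a_1,a_2)$. A null rotation that adds a multiple of $n$ to $m$ makes $b_1=b_2=0$. Then $m=dt_1$ and $e=0$, and $d^2\kappa=0$ gives $a_1c'=ca_2^2$. The solutions are
\begin{align*}
a_2\ne0:&\quad n=e^{-a_1t_1-a_2t_2}dU,\quad s=dt_2,\quad l=e^{a_1t_1}dV+Cn,\quad\kappa=Ca_2n;\\
a_2=0:&\quad n=e^{-a_1t_1}dU,\quad s=e^{\alpha t_1}dt_2,\quad l=e^{(2\alpha+a_1)t_1}(dV+A(t_1)\,dU),\quad\kappa=0,
\end{align*}
where $C$ is constant and $A'=-ce^{-2(\alpha+a_1)t_1}$.

Both metrics are conformal to \eqref{E:pp}. In the first case $H=\epsilon X^{-2-r}Y^r$. In the second, $H$ is a function of $X+Y$, and $H'$ is either $\epsilon(X+Y)^{r-1}$ or an exponential. For an exponential, the part of $\cQ$ that is quartic in $\dot X+\dot Y$ equals $\theta^4/50\ne0$. In the other two cases put, respectively,
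\[
T=\frac{\dot X}X-\frac{\dot Y}Y,\quad\Pi=\frac H{XY}\qquad\text{and}\qquad T=\frac{\dot X+\dot Y}{X+Y},\quad\Pi=\frac{H'}{X+Y}.
\]
Then \eqref{E:ppcurv} gives the columns $\mathsf N_r$ and $\mathsf N'_r$ of Table \ref{F:data}. Reversing the orientation exchanges $X$ and $Y$, which preserves both families. We obtain $\mathsf{M5N}_r$ and $\mathsf{M5N}'$.

\subsection{Distinguishing the models}
For each $\mathsf{M5}$ model, the formulas above show that the common stabilizer of $W^\pm$, $q$ and $\hE q$ is one-dimensional. So $\dim\ff=5$.

In types $\mathsf D$ and $\mathsf N$, these tensors determine $T$ and $\Pi$ up to constant factors, so $c/a$ is an invariant. In each of the two types it takes the distinct values $-1,-4,4,0$ on the four models. In types $\mathsf D$ and $\mathsf{II}$, the sign $\epsilon$ records whether the roots of $W^+$ are real. In type $\mathsf N$, it is detected by the sign of $q$ on $T=0$. This completes the proof of Theorem \ref{T:five}.\qed

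\section{Algebraically general conformal structures}

In this section everything is holomorphic.

\subsection{Ends}\label{S:ends}
The big cell of $\bbQ$ has coordinates $(\mathbf a,s,\mathbf c)\in\bbC^2\times\bbC\times\bbC^2$ of weights $1,2,3$, in which
\[
\cH:\ d\mathbf c=\mathbf a\,\big(ds+\tfrac13\langle\mathbf a,d\mathbf a\rangle\big),\qquad\qquad\cD\subset\cH:\ ds+\langle\mathbf a,d\mathbf a\rangle=0 .
\]
An \emph{end} is one of the following multivalued maps $\beta$ to $\bbQ$. Each is defined off a hypersurface $\zeta=0$ in a 5-fold.

\smallskip
\noindent(A) Take $\beta(\mathbf b,\zeta,\mathbf c)=(\zeta^{1/3}\mathbf b,\frac32\zeta^{2/3},\mathbf c)$, or a $\G$-translate of it. The pullback of $\cH$ is
\[
d\mathbf c=\mathbf b\,\big(d\zeta+\tfrac13\zeta\langle\mathbf b,d\mathbf b\rangle\big),
\]
and it extends across $\zeta=0$ with growth $(3,5)$.

\smallskip
\noindent(B) Take a germ $\Sigma$ of a characteristic threefold and a nilpotent $\sN\in\mathrm{Lie}(\G)$ whose vector field vanishes on $\Sigma$. Choose coordinates $(\zeta,\tau,\mathbf t)$ such that $\Sigma=\{\zeta=\tau=0\}$, the form $d\tau$ lies in $\cH^\perp$ along $\Sigma$, and $\zeta$ is $\sN$-invariant. Put
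\[
\beta(\zeta,b,\mathbf t)=\zeta^{\sN}\cdot(\zeta,\zeta^2b,\mathbf t).
\]
We keep only those points of $\zeta=0$ across which $\beta^*\cH$ extends with growth $(3,5)$.

\smallskip
An end of type (B) with $\sN=0$ is \emph{free}, and all other ends are \emph{rigid}. To explain the name, let $\sN\ne0$. Then $\Sigma\subset\bbQ\cap\bbP(\ker\sN)$ forces $\dim\ker\sN\ge5$ on $\bbC^7$. So $\sN$ is a long root vector, which is unique up to conjugacy, and $\Sigma$ is open in its zero set. At generic points we can take for $\zeta$ a ratio of $\sN$-invariant linear forms.

\begin{lemma}\label{L:free}
Let a curve tangent to $\cH$ meet $\Sigma$, and suppose that it is tangent neither to $\cD$ nor to $\Sigma$. Then it lifts to a curve in the free end of $\Sigma$ that is transverse to $\zeta=0$.
\end{lemma}

\begin{proof}
Along the curve, $\zeta$ is a parameter and $\tau=O(\zeta^2)$, so $b$ is holomorphic. It remains to check the growth of $\beta^*\cH$. Write $\cH=\ker(\vartheta_1,\vartheta_2)$ with $\vartheta_2=d\tau+\zeta\eta+\tau\eta'$. On $\Sigma$ we have $d\vartheta_2|_\cH=d\zeta\wedge\eta\ne0$. The distribution $\beta^*\cH$ is defined by $\vartheta_1$ and
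\[
\vartheta_2'=\vartheta_2/\zeta=2b\,d\zeta+\eta+\zeta(db+b\eta').
\]
At $\zeta=0$ it contains $\partial_b$, and it maps onto the plane $\ker(2b\,d\zeta+\eta)\subset\cH$. This plane contains the kernel line of $d\vartheta_2|_\cH$ and the tangent of the curve. It differs from $\cD$, so $d\vartheta_1$ is nonzero on it. Since $\iota_{\partial_b}d\vartheta_1=0$ and $\iota_{\partial_b}d\vartheta_2'=d\zeta$, the growth is $(3,5)$.
\end{proof}

\begin{defn}
An \emph{admissible curve} consists of a multivalued map $c:\bbP^1\setminus\{p_1,\dots,p_4\}\to\bbQ$, a monodromy representation in $\G$ under which $c$ is equivariant, and ends $\beta_1,\dots,\beta_4$, such that:
\begin{enumerate}
\item $c$ is tangent to $\cH$ and nowhere tangent to $\cD$;
\item near $p_i$ we have $c=\beta_i\circ c_i$ for a disc $c_i$ transverse to $\zeta=0$, and the monodromy at $p_i$ is that of $\beta_i$;
\item the bundle $\cE$ on $\bbP^1$, glued from the quotients $T/\cH$ along $c$ and the $c_i$, is $\cO(1)^2$.
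\end{enumerate}
\end{defn}

\begin{theorem}\label{T:curves}
Every admissible curve determines a germ of a type $\mathsf I$ conformal structure with flat twistor distribution. At a generic point, every such structure arises from an admissible curve, which is unique up to $\G\times\mathrm{PGL}_2$.
\end{theorem}

\subsection{From curves to conformal structures}
We follow the pattern of Penrose's nonlinear graviton construction \cite{Pen}. Glue neighbourhoods of the discs $c_i$ and of small pieces of $c$, using the monodromy and the maps $\beta_i$. This gives a germ of a 5-fold $N$ along $C=\bbP^1$, with a $(3,5)$-distribution $\cH$. Its rank two subdistribution $\cD$ is flat off four divisors. It is tangent to these divisors, because in each end the form defining $\cD$ inside $\cH$ becomes a multiple of $d\zeta$ at $\zeta=0$. So $C$ is nowhere tangent to $\cD$.

Let $\mathcal N$ be the normal bundle of $C$. The bracket with $TC$ defines a first order operator $\mathcal N\to K_C\otimes\cE$. Its symbol is the projection $\mathcal N\to\cE$, and its restriction to $\cH/TC$ is an isomorphism. Its kernel therefore projects isomorphically to the sheaf $\cE$, and the inverse map identifies $\mathcal N$ with $J^1\cE\cong\cO^4$.

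By Kodaira's theorem \cite{Kod}, the deformations of $C$ fibre $N$ over a 4-fold $M$. On nearby fibres we still have $TN/\cH\cong\cO(1)^2$. These fibres are tangent to $\cH$, because $\mathrm{Hom}(\cO(2),\cO(1))=0$. Thus $TM=H^0(\mathcal N)=H^0(\cO(1)^2)$. The sections that have a zero form the null cone of a conformal structure. Its twistor space is $N$, and its tautological distribution is $\cH$. The roots of $W$ are the points where $\cD$ fails to be $(2,3,5)$, which are the four divisors. This proves the first half of Theorem \ref{T:curves}.

\subsection{From conformal structures to curves}
Let $\cD$ be flat, and use the notation of Section \ref{S:roots}. Let $f$ be the developing map of $N\setminus\{W=0\}$. Twistor fibres satisfy conditions (1) and (3). So it suffices to prove that $f$ is an end near a generic point of the divisor $Z=\{\xi=0\}$ of a simple root. The uniqueness statement then follows from the uniqueness of $f$.

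The isomorphism $\det\cD\cong f^*\cO(1)$ lifts $f$ to a $\bbC^7$-valued section $F$ of $\det\cD$. It has degree $-2$ in $(w,z)$.

\begin{lemma}
We have $E^2F+qF=0$, and $F$ has moderate growth along $Z$.
\end{lemma}

\begin{proof}
The map $f$ sends a null geodesic $\gamma$ to a line. The Jacobi field components $b$ are sections of a line bundle, which $[E,[E_1,E_2]]$ identifies with $T\gamma\otimes\det\cD$. In parallel frames this identification is multiplication by the constant $\pm W$. On a line in $\bbQ$ the bundle is $\cO(3)$, and the $b$ are its global sections.

By \eqref{E:4th}, the $b$ are the cubics in solutions $h_1,h_2$ of $h''+qh=0$. So $h_2/h_1$ is a projective coordinate on the line, and the global vector fields are the quadratics in $h_1,h_2$. The sections of $\cO(1)$ are therefore spanned by $h_1,h_2$. This is the first claim.

A local frame $X_1,X_2$ of $\cD$, together with $X_3=[X_1,X_2]$ and $X_{3+i}=[X_i,X_3]$, generates the sheaf $\cD+\xi\,TN$. This sheaf is closed under brackets, since $\cD$ is tangent to $Z$ and integrable there. Let $\fg_-$ be the $(2,3,5)$ symbol algebra. The quotient of $U(\fg_-)$ by the left ideal generated by $S^2\fg_{-1}$ is the 7-dimensional representation of $\G$ \cite{Lep}. By induction on the weighted order, every iterated $X_i$-derivative of $F$ is a holomorphic combination of seven of them. Since $\xi\partial_\xi\in\cD+\xi\,TN$, these seven satisfy a Fuchsian system in $\xi$.
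\end{proof}

Hence $F=W^{\sR}V$, where $e^{2\pi i\sR}$ is the monodromy. We choose $\sR$ with a single eigenvalue $\gamma$ on each generalized eigenspace of the monodromy, such that the corresponding block of $V$ is holomorphic and not identically zero on $Z$. The Euler operator acts on $V$ by $\sJ=-2-4\sR$. Since $EW=0$, we have $E^2V+qV=0$. On $Z$, formula \eqref{E:comm} gives $BEV=\psi\sJ V$. Applied to $EV$, it gives
\begin{equation}\label{E:ind}
(3\sJ+2)\psi\,EV+4\{q,EV\}+(\sJ-2)\chi V=0\quad\text{on }Z.
\end{equation}

Let $\gamma_0$ be the lowest exponent. Then $\det(df|_\cD)$ has order $\xi^{-\gamma_0}$. Since $X_1\wedge\dots\wedge X_5$ has order $\xi^3$,
\begin{equation}\label{E:Jac}
\det df\ \text{ has order }\ \xi^{-5\gamma_0-3}.
\end{equation}
If the monodromy has a unipotent part, we remove the corresponding factor from $df$ before taking these orders. We now treat the two cases of Proposition \ref{P:AB}.

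\subsubsection{Case (A)}
Put $\phi=\chi/\psi$, so that $q=-\frac13\phi^2$ and $E\phi=\frac23\phi^2$. On a block where $3\sJ+2$ is invertible, \eqref{E:ind} gives $EV=\phi(2-\sJ)(3\sJ+2)^{-1}V$. Differentiating once more gives $(3\sJ-2)(\sJ+2)V=0$ on $Z$. So the only possible exponents are $\gamma=-\frac23,-\frac13,0$.

On the blocks $\gamma=-\frac23$ and $\gamma=0$, the nilpotent part $\sN$ of $\sR$ annihilates $V|_Z$. If $\sN$ were nonzero there, $\sN F$ would be a solution whose exponent is larger by a positive integer, which is impossible. The block $\gamma=-\frac13$ is dual to the block $\gamma=-\frac23$. Hence
\[
F=(\xi^{-2/3}V_0,\ \xi^{-1/3}V_1,\ V_2)
\]
with holomorphic $V_i$. The monodromy is nontrivial by \eqref{E:Jac}, so it has order three.

The group $\G$ has two classes of elements of order three, with block sizes $(2,2,3)$ and $(3,3,1)$. For the first class, $f$ tends to a line. Three normal coordinates are $O(\xi^{2/3})$ and the fourth is $O(\xi^{1/3})$. So $\det df=O(\xi^{4/3})$, whereas \eqref{E:Jac} gives order $\xi^{1/3}$.

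For the second class, $f$ tends to a plane fixed by the monodromy. After a translation by $\G$, this plane is $\mathbf a=s=0$. Then $\mathbf c$ and $\xi^{-1/3}\mathbf a$ are holomorphic, and $\xi^{-2/3}s$ is a unit. So $f=\beta\circ\varphi$, where $\beta$ is the end (A) and $\varphi$ is holomorphic. The Jacobians of $f$ and $\beta$ both have order $\frac13$, so $\varphi$ is a local biholomorphism.

\subsubsection{Case (B)}
In the frame of Proposition \ref{P:AB}, the $y$-coefficient of \eqref{E:ind} and its $E_2$-derivative, computed from \eqref{E:derB}, are
\[
(3\sJ+10)E_2V+(\sJ-2)\chi_yV=0,\qquad 4(\sJ+2)\chi_yE_2V=0 .
\]
As $\chi_y\ne0$, we get $(\sJ^2-4)V=0$ on $Z$. So the monodromy is unipotent, and $\sR=\gamma_0+\sN$ with $\gamma_0\in\{-1,0\}$ and $\sN V|_Z=0$.

Thus $h=\xi^{-\sN}f$ is holomorphic, and the vector field $\sN$ vanishes on $h(Z)$. The bundle map
\[
\delta=\xi^{-\sN}df=dh+\xi^{-1}(\sN\circ h)\,d\xi
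\]
is holomorphic and preserves $\cD$ and $\cH$. By \eqref{E:Jac}, $\gamma_0=-1$ and $\det\delta$ has order $\xi^2$. Along $Z$, the maps induced by $\delta$ on $\cD$, on $\cH/\cD$ and on $TN/\cH$ all have rank one. So $\Sigma=h(Z)$ has dimension $2$ or $3$. Since $TN=TZ+\cH$, the space $T\Sigma+\cH$ is a hyperplane containing the image of $\delta$. The linearization $A$ of $\sN$ on the normal bundle of $\Sigma$ is nilpotent and preserves the image of this hyperplane.

Suppose that $\dim\Sigma=2$. Write the three normal coordinates of $h$ as $\xi\mathbf u$. Let $\partial_1,\partial_2$ be coordinate fields along the fibres of $Z\to\Sigma$. Up to a unit,
\[
\det\delta=\xi^2\det\big((1+A)\mathbf u,\ \partial_1\mathbf u,\ \partial_2\mathbf u\big)+O(\xi^3).
\]
On $Z$, the vector $(1+A)\mathbf u$ lies in the plane $(T\Sigma+\cH)/T\Sigma$, and hence so does $\mathbf u$. This plane is constant along each fibre. So $\det\delta=O(\xi^3)$, a contradiction.

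Thus $\Sigma$ is a characteristic threefold. Choose $\zeta,\tau$ as in Section \ref{S:ends}. Since $\delta(\partial_\xi)\in T\Sigma+\cH$ and $A$ is nilpotent, we have $\tau\circ h=O(\xi^2)$. If also $\zeta\circ h=O(\xi^2)$, then again $\det\delta=O(\xi^3)$. So $\zeta\circ h$ is a defining function for $Z$. We may take it as $\xi$, because $\zeta$ is $\sN$-invariant. Then $f=\beta\circ\varphi$ for the end of $(\Sigma,\sN)$ and a holomorphic map $\varphi$. The Jacobian of $\beta$ is $O(\zeta^2)$, so $\varphi$ is a local biholomorphism. This completes the proof of Theorem \ref{T:curves}.\qed

\subsection{Conics}
\begin{proof}[Proof of Theorem \ref{T:general}]
The four local monodromies of an admissible curve have product one, and only free ends have trivial monodromy. So either all ends are free, or at least two are rigid.

If all ends are free, then $c$ extends to $\bbP^1$ and is nowhere tangent to $\cD$. Hence $c^*\cO(1)\cong c^*(\cH/\cD)\cong T\bbP^1$, and $c$ is an $\cH$-conic.

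Conversely, let an $\cH$-conic $C$ meet $\Sigma_i$ at $p_i$ without tangency. By the proof of Lemma \ref{L:free}, $\cE$ is the sheaf of sections of $T\bbQ/\cH$ on $C$ whose value at $p_i$ lies in the line $L_i=(T\Sigma_i+\cH)/\cH$. \emph{General position} means that there is no tangency and that $\cE\cong\cO(1)^2$. This is an open condition, and under it Theorem \ref{T:curves} applies. The twistor fibres map to $\cH$-conics meeting the $\Sigma_i$. By Lemma \ref{L:free}, every nearby $\cH$-conic meeting the $\Sigma_i$ lifts to a fibre. This identifies $M$.

We next count characteristic threefolds. The lines $(T\Sigma+\cH)^\perp$ form a threefold in $\bbP\cH^\perp$ on which the canonical 1-form vanishes. It is therefore a union of abnormal extremals, and it is the preimage of a Legendrian surface in $\G/P_2$. Conversely, the preimage of a Legendrian surface is immersed in $\bbQ$ at generic points, since no line in $\bbP^3$ contains the twisted cubic. Its image is characteristic. Legendrian surfaces are locally given by one function of two variables.

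General position does occur. The conic $\mathbf a=\mathbf c=0$ is fixed pointwise by $\mathrm{SL}_2$, and on it $T\bbQ/\cH\cong\cO(3)\otimes\bbC^2$. The stabilizer of a point of $\bbQ$ is transitive on pairs consisting of a line in $\cH$ transverse to $\cD$ and a line in $T\bbQ/\cH$. So we can prescribe the $L_i$. The choice $L_1=L_2\ne L_3=L_4$ in $\bbC^2$ gives $\cE\cong\cO(1)^2$.

By the uniqueness in Theorem \ref{T:curves}, all four functions are essential. With rigid ends, at most two threefolds are free. The other data then depend on finitely many parameters, because for given $p_i$ and monodromy, $F$ restricts to a section of a fixed vector bundle on $\bbP^1$.
\end{proof}

Real conics and real-analytic threefolds in the real quadric give split-signature structures with four real roots. Rigid ends occur as well.

\begin{example}
Take a projective structure on $\bbP^1$ with four Fuchsian points of exponent difference $\frac23$. It depends on a cross-ratio and an accessory parameter. Develop it onto the conic $\mathbf a=\mathbf c=0$. Lift the local monodromies to elements of order three in the copy of $\mathrm{SL}_2\subset\G$ that moves this conic. The resulting curve has four ends of type (A), each met at $\mathbf b=0$.

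The commuting $\mathrm{SL}_2$ fixes the curve pointwise, so $\cE$ is a sum of two isomorphic line bundles. Also $\det\cE=(T\bbP^1)^3(-\sum p_i)$ has degree two. So the curve is admissible, and we obtain type $\mathsf I$ structures with $\mathrm{SL}_2$-symmetry and $\G$-symmetric twistor distribution.
\end{example}

\end{document}
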